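\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Bubbling at arbitrary energy]{Concentration values and bubbling points of the Brezis-Nirenberg problem at arbitrary energy: the dimensions 4, 5 and 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sequences of solutions of
\[
-\Delta u=\lambda u+|u|^{\frac{4}{N-2}}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
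\]
that are bounded in $H^1_0(\Omega)$ and blow up as $\lambda\to\lb>0$. Here $\Omega\subset\bbr^N$ is any smooth bounded domain and $N=4,5,6$. Nothing is assumed on the number, the signs, the shapes or the positions of the bubbles. If the weak limit is zero, we prove that $N\in\{4,5\}$ and that $\lb$ is a Dirichlet eigenvalue. This is the converse of a theorem of Li, Vaira, Wei and Wu. For $N=5$ the eigenvalue must be approached from below, with a universal rate and profile. In all three dimensions, every blow-up point is a critical point of $v^2$, where $v$ is the weak limit or, if that vanishes, the limiting eigenfunction. For $N=6$ it is an interior point with $|v|\geq\lb/2$. We also construct, for $N=5$ and near every eigenvalue, solutions with any number of bubbles.

\vspace{3mm}\noindent{\bf Keywords:} Brezis-Nirenberg problem; Concentration value; Sign-changing solution; Blow-up analysis; Pohozaev identity.

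\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35B33; 35B40; 35B44; 35J15.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\bbr^N$ be a smooth bounded domain and $p=\frac{N+2}{N-2}$. The problem
\begin{equation}\label{BN}
-\Delta u=\lambda u+|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
goes back to Brezis and Nirenberg \cite{BN}. By a \emph{blow-up sequence at $\lb$} we mean solutions $u_n$ of \eqref{BN} with $\lambda=\lambda_n\to\lb$ that are bounded in $H^1_0(\Omega)$ and satisfy $\|u_n\|_{L^\infty}\to\infty$. If such a sequence exists, $\lb$ is called a \emph{concentration value}. By Struwe's theorem \cite{S}, a subsequence splits into a weak limit $u_0$ and finitely many bubbles, which are rescaled solutions of $-\Delta Q=|Q|^{p-1}Q$ in $\bbr^N$. The theorem does not say for which $\lb$, or at which points, this can happen.

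For positive solutions and $\lb=0$ the location is decided by the Robin and Kirchhoff-Routh functions \cite{H,R,MP}. For $\lb>0$ and $N\geq7$, Devillanova and Solimini \cite{DS} proved compactness at every energy; see \cite{PrV2} for closed manifolds. The dimensions $4,5,6$ behave differently, as was first seen for radial solutions \cite{ABP,AGGPV}. In general domains, Li, Vaira, Wei and Wu \cite{LVWW}, extending work of Iacopetti and Vaira \cite{IV}, showed that every Dirichlet eigenvalue is a concentration value for $N=4,5$. Their solutions have zero weak limit and concentrate at extrema of an eigenfunction. For $N=6$, Pistoia and Vaira \cite{PV} constructed, in generic domains, a bubble at a maximum point $\xi$ of a positive solution $u_0$ with $u_0(\xi)=\lb/2$.

In the opposite direction, the closest results concern a single standard bubble. Cheikh-Ali and Premoselli \cite{CP} studied sign-changing sequences at the lowest energy of blow-up, and found there the relation $|u_0(\xi)|=\lb/2$ for $N=6$. He, Liu, Wei and Wu \cite{HLWW} treated one bubble with zero weak limit. They showed that $\lb$ is an eigenvalue and computed precise rates, except when the bubble sits at a singular zero of the eigenfunction or a certain Hessian degenerates.

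At higher energy the bubbles may change sign \cite{D,dPMPP}. Such bubbles are not classified and are not known to be nondegenerate. They may also form clusters and towers, or approach $\partial\Omega$. This leaves the following question.
\begin{enumerate}
\item[$(Q)$] At arbitrary energy, are the eigenvalues the only positive values at which solutions can blow up with zero weak limit? Which function decides where the bubbles of a general blow-up sequence lie?
\end{enumerate}

\subsection{Main results}
Let $\Lambda_1<\Lambda_2<\cdots$ be the distinct Dirichlet eigenvalues of $-\Delta$, with eigenspaces $\Xi_\kappa$. Given a blow-up sequence, we pass to subsequences without further mention. Then $u_n\rightharpoonup u_0$, and there is a finite nonempty set $\cS\subset\overline\Omega$ of \emph{blow-up points}, outside which $u_n$ is locally bounded. We put
\[
\tau_n=\begin{cases}1,&u_0\not\equiv0,\\ \|u_n\|_{L^2},&u_0\equiv0,\end{cases}\qquad v_n=\frac{u_n}{\tau_n},
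\]
and call the weak $L^2$ limit $v$ of $v_n$ the \emph{profile}. Thus $v=u_0$ if $u_0\not\equiv0$. For $N=5$ we use the function
\[
\cF(E)=\frac12\int_\Omega E^2-\frac3{10}\int_\Omega|E|^{10/3},\qquad E\in\Xi_\kappa.
\]

\begin{theorem}\label{T1}
Let $4\leq N\leq6$ and let $u_n$ be a blow-up sequence at $\lb>0$ with $u_0\equiv0$. Then $N\in\{4,5\}$, $\lb=\Lambda_\kappa$ for some $\kappa$, and $v_n\to v\in\Xi_\kappa$ strongly in $L^2(\Omega)$. Moreover:
\begin{enumerate}
\item[$(a)$] Let $N=4$, and suppose that $v$ does not vanish at any point of $\cS=\{\xi_1,\dots,\xi_k\}$. Then there are $\omega_0,\dots,\omega_k\geq0$, not all zero, such that $v$ is a critical point of
\[
\phi\mapsto\sum_{j=1}^k\omega_j\phi(\xi_j)^2-\omega_0\int_\Omega\phi^4
\]
on the unit $L^2$ sphere of $\Xi_\kappa$.
\item[$(b)$] Let $N=5$. Then $\lambda_n<\Lambda_\kappa$ for large $n$, and $(\Lambda_\kappa-\lambda_n)^{-3/4}u_n$ converges in $L^2(\Omega)$ to a nonzero critical point of $\cF$. In every neighborhood of every blow-up point, $\sup|u_n|\gtrsim(\Lambda_\kappa-\lambda_n)^{-9/4}$.
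\end{enumerate}
\end{theorem}

For $N=4,5$ and every $\kappa$, \cite[Theorems 1.1 and 1.2]{LVWW} provide a one-bubble blow-up sequence at $\Lambda_\kappa$ with zero weak limit. Hence we obtain an exact characterization.

\begin{corollary}
Let $N=4,5$ and $\lb>0$. There is a blow-up sequence at $\lb$ with zero weak limit if and only if $\lb$ is a Dirichlet eigenvalue.
\end{corollary}

The next two theorems locate the bubbles, whether or not the weak limit vanishes.

\begin{theorem}\label{T2}
Let $N=4,5$ and let $u_n$ be a blow-up sequence at $\lb>0$ with profile $v$. Then
\[
v(\xi)\nabla v(\xi)=0\qquad\text{for every }\xi\in\cS.
\]
If $N=5$ and $\nabla v(\xi)\neq0$, then $\xi$ is also a critical point of $|\nabla v|^2$ restricted to the hypersurface $\{v=0\}$. For $\xi\in\partial\Omega$ this hypersurface is $\partial\Omega$.
\end{theorem}

\begin{theorem}\label{T3}
Let $N=6$ and let $u_n$ be a blow-up sequence at $\lb>0$. Then every $\xi\in\cS$ satisfies
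\[
\xi\in\Omega,\qquad\nabla u_0(\xi)=0,\qquad|u_0(\xi)|\geq\lb/2.
\]
\end{theorem}

When all the bubbles at a point have the same sign, the value of $u_0$ there is determined.

\begin{proposition}\label{P1}
Let $4\leq N\leq6$ and let $u_n$ be a blow-up sequence at $\lb>0$ that is uniformly bounded from above near $\xi\in\cS\cap\Omega$. Then $\nabla u_0(\xi)=0$. Moreover, $u_0(\xi)=0$ if $N=4,5$, and $u_0(\xi)=\lb/2$ if $N=6$.
\end{proposition}

Our last result shows that for $N=5$ the sequences of Theorem~\ref{T1} occur at arbitrarily high energy. Let $U_{\mu,\xi}=15^{3/4}\mu^{3/2}(\mu^2+|x-\xi|^2)^{-3/2}$ be the standard bubble, and let $W_{\mu,\xi}\in H^1_0(\Omega)$ solve $-\Delta W_{\mu,\xi}=U_{\mu,\xi}^p$.

\begin{theorem}\label{T4}
Let $N=5$ and $\kappa,k\geq1$. For all small $\ve>0$, problem \eqref{BN} with $\lambda=\Lambda_\kappa-\ve$ has a solution
\[
u_\ve=\ve^{3/4}E_\ve-\sum_{j=1}^kW_{\mu_j,\xi_j}+\psi_\ve,\qquad E_\ve\in\Xi_\kappa,\quad\|\psi_\ve\|\lesssim\ve^{7/4},
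\]
where $\mu_j\ve^{-3/2}$ has a positive limit and $|\xi_i-\xi_j|\geq\ve^{1/2}$ for $i\neq j$. Along subsequences, $E_\ve$ tends to a maximizer $E$ of $\cF$, and every $\xi_j$ tends to a global maximum point of $E$.
\end{theorem}

\subsection{Further remarks}
The functions in Theorem~\ref{T1} are those that drive the constructions of \cite{LVWW}, where $\omega_0=0$ and $\omega_1=\dots=\omega_k$ for $N=4$. The exponents in Theorem~\ref{T1}$(b)$ are attained in Theorem~\ref{T4}, and the constant in Theorem~\ref{T3} is attained in \cite{PV}. For $N=5$, Theorem~\ref{T1} excludes blow-up from above even at singular zeros of the eigenfunction, and for $N=6$ it needs no nondegeneracy. Both cases were left open for one bubble in \cite{HLWW}. In \cite{LVWW} the number of bubbles for $N=5$ is limited by the number of nodal domains of $E$. By Theorem~\ref{T4}, this limit disappears once the bubbles may collide.

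The classification never identifies the bubbles. Near a blow-up point we write $u_n=r_n+w_n$, where $r_n$ is a regular solution of the \emph{same} nonlinear equation with the same boundary values. The remainder then satisfies an exact Pohozaev identity, in which $\lambda_n\int w_n^2$ is balanced by the interaction of $w_n$ with $r_n$. For $N=6$ this gives the result at once. For $N=4,5$ the interaction can be much larger than $\int w_n^2$. We control it with vector fields that are conformal near each cluster of bubbles and are fitted there to the $1$-jet of $r_n$.

Several tools come from earlier work. Pohozaev identities for conformal fields are classical \cite{BoE}. Placing the center of the dilation outside $\Omega$ is a device of \cite{DS}. Normalizing by the $L^2$ norm is common in the theory of positive solutions on manifolds \cite{DHR}, and statements related to Proposition~\ref{P1} are known on closed manifolds \cite{Dr,PrV1}. The gluing in Section~\ref{s4} imitates Whitney's extension. The construction of clusters by maximization follows the idea of \cite{KW}.

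We do not determine all the concentration values with nonzero weak limit: for these our conditions are only necessary. For $N=4$ we obtain no second-order condition at the zeros of $v$, and we do not treat $N=3$.

\subsection{Notations}
We write $f(t)=|t|^{p-1}t$, $F(t)=|t|^{p+1}/(p+1)$ and $\|u\|=\|\nabla u\|_{L^2}$. The outer normal is $\nu$. The symbol $a\lesssim b$ means $a\leq Cb$ with $C$ independent of $n$ (or of $\ve$). We often omit the index $n$.

\section{Setting of the problem}
Until the end of Section~\ref{proofs}, $4\leq N\leq6$ and $u_n$ is a blow-up sequence at $\lb>0$. We use three standard facts.

\begin{lemma}\label{std}
Let $x\in\bbr^N$ and $0<s\leq1$.
\begin{enumerate}
\item[$(i)$] There is $\delta_0>0$ such that $\int_{\Omega\cap B_{2s}(x)}|u_n|^{p+1}\leq\delta_0$ implies $|u_n|\lesssim s^{-\frac{N-2}2}$ in $\Omega\cap B_{3s/2}(x)$.
\item[$(ii)$] If $0\leq z\in H^1$ and $-\Delta z\leq Ks^{-2}z$ in $B_{3s/2}(x)$, then $\sup_{B_s(x)}z\leq C_Ks^{-N}\int_{B_{3s/2}(x)}z$.
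\item[$(iii)$] Let $D$ be a smooth domain, $c\in L^\infty$ and $z\in L^2(D)$. Suppose that, away from finitely many points, $z$ solves $\Delta z+cz=0$ in $D$ and $z=0$ on $\partial D$. Then $\int_Dz(\Delta\phi+c\phi)=0$ for all $\phi\in C^2_c(\overline D)$ vanishing on $\partial D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts $(i)$ and $(ii)$ are the Brezis-Kato and Moser estimates \cite{BK,GT}. For $(i)$ they are applied to the subsolution $|u_n|$, extended by zero. For $(iii)$, cut $\phi$ off in balls of radius $\delta$ around the points. The error for each ball is $O(\delta^{\frac{N-4}2}\|z\|_{L^2(B_\delta)})$, which tends to zero since $N\geq4$.
\end{proof}

We may assume that $|u_n|^{p+1}dx$ converges to a measure. We define $\cS$ as the set of its atoms of mass at least $\delta_0$. By Lemma~\ref{std}, both $u_n$ and $v_n$ are locally bounded in $\overline\Omega\setminus\cS$, and so $\cS\neq\emptyset$. Since
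\begin{equation}\label{vn}
-\Delta v_n=\lambda_nv_n+\tau_n^{p-1}f(v_n),
\end{equation}
Schauder estimates give $v_n\to v$ in $C^{3,\gamma}_{loc}(\overline\Omega\setminus\cS)$ for small $\gamma>0$. For $N\leq5$ we have $f\in C^{2,1/3}_{loc}$, and the convergence holds in $C^{4,\gamma}_{loc}(\overline\Omega\setminus\cS)$.

\begin{proposition}\label{eig}
If $u_0\equiv0$, then $v_n\to v$ in $L^2(\Omega)$, and $v$ is an eigenfunction with eigenvalue $\lb$.
\end{proposition}
\begin{proof}
Here $\tau_n\to0$. By Lemma~\ref{std}$(iii)$, tested with the eigenfunctions, $v$ belongs to $\ker(\Delta+\lb)$. In particular $v$ is smooth on $\overline\Omega$.

Let $\xi\in\cS$ and let $\delta$ be small. Take $X=x-\xi$ if $\xi\in\Omega$, and $X=x-\xi-\delta\nu(\xi)$ if $\xi\in\partial\Omega$. Then $X\cdot\nu\leq0$ on $\partial\Omega\cap B_\delta(\xi)$. In the Pohozaev identity for \eqref{vn} on $\Omega\cap B_\delta(\xi)$, the contribution of $\partial\Omega$ is $\frac12\int|\partial_\nu v_n|^2X\cdot\nu\leq0$. Hence
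\[
\lambda_n\int_{\Omega\cap B_\delta(\xi)}v_n^2\leq C\int_{\Omega\cap\partial B_\delta(\xi)}\big(|\nabla v_n|^2+v_n^2+|v_n|^{p+1}\big),
\]
with $C$ independent of $\delta$. As $n\to\infty$, the right side has a limit that is $O(\delta^{N-1})$. So $v_n^2$ does not concentrate on $\cS$. Thus $v_n\to v$ in $L^2(\Omega)$ and $\|v\|_{L^2}=1$.
\end{proof}

\section{The local decomposition}
Fix $\xi\in\cS$. Choose a small smooth domain $D\subset\Omega$ that coincides with $\Omega$ near $\xi$ and satisfies $\overline D\cap\cS=\{\xi\}$. If $\xi\in\Omega$, we take a ball centered at $\xi$. We also require that the first Dirichlet eigenvalue of $D$ exceed $K_0=\lb+\|f'(u_0)\|_{L^\infty}+1$.

The profile $v$ solves the limit of \eqref{vn}, and the linearization $-\Delta-\lb-f'(u_0)$ is coercive on $H^1_0(D)$. Also, $v_n|_{\partial D}\to v|_{\partial D}$ in the H\"older norms above, since both functions vanish on $\partial\Omega$. By the implicit function theorem and Schauder estimates, \eqref{vn} has a solution $h_n$ in $D$ with $h_n=v_n$ on $\partial D$ and
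\begin{equation}\label{h}
h_n\to v\ \text{ in }C^3(\overline D),\quad\text{and in }C^4(\overline D)\text{ if }N\leq5.
\end{equation}
Set $r=\tau_nh_n$ and $w=u_n-r$. Then $r\to u_0$ in $C^3(\overline D)$, $w=0$ on $\partial D$, and
\begin{equation}\label{w}
-\Delta w-\big(\lambda_n+f'(r)\big)w=\cN,\qquad\cN:=f(r+w)-f(r)-f'(r)w.
\end{equation}
Since $2\leq p\leq3$, we have $|\cN|\lesssim|r|^{p-2}w^2+|w|^p$. We measure the bubbles by
\[
A=\int_Dw^2,\qquad M=A^{\frac{N-2}4},\qquad q=\int_D|\cN|.
\]
As $\xi\in\cS$, we have $\int_D|w|^{p+1}\gtrsim1$. So $A$ and $q$ are positive. Also $A=o(\tau_n^2)$, because $v_n$ and $h_n$ both tend to $v$ in $L^2(D)$.

\begin{lemma}\label{basic}
We have $q+\int_D|w|^p\lesssim M$, and
\[
\int_{D\cap B_s(x)}|w|\lesssim qs^2\qquad\text{for all }x\text{ and }s>0.
\]
On compact subsets of $\overline D\setminus\{\xi\}$, the $C^{1,\gamma}$ norm of $w$ is $O(q)$.
\end{lemma}
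\begin{proof}
H\"older's inequality gives $\int|w|^p\leq A^{\frac{N-2}4}(\int|w|^{p+1})^{\frac{6-N}4}\lesssim M$. Since $A\leq M$, the first claim follows. By Kato's inequality, $-\Delta|w|\leq K_0|w|+|\cN|$. The Green function of $-\Delta-K_0$ in $D$ is positive and at most $C|x-y|^{2-N}$, which gives the second claim. Away from $\xi$ we have $|\Delta w|\lesssim|w|$, so the last claim follows from elliptic estimates.
\end{proof}

\begin{lemma}\label{decay}
Let $s=s_n\to0$ with $A^{1/2}/s\to0$. There are points $x_1,\dots,x_L\in\overline D$ tending to $\xi$, with $L$ independent of $n$, such that $d(x)=\min_j|x-x_j|$ satisfies
\[
|w|\lesssim Md^{2-N},\qquad|\nabla w|\lesssim Md^{1-N}\qquad\text{in }\overline D\cap\{d\geq8s\}.
\]
\end{lemma}
\begin{proof}
Call $x\in\overline D$ \emph{bad} if $\int_{\Omega\cap B_{2s}(x)}|u_n|^{p+1}>\delta_0$. Take a maximal $4s$-separated family of bad points, and add $\xi$ to it. The number of points is bounded in terms of the energy, and they all tend to $\xi$.

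Extended by zero, $|w|$ satisfies $-\Delta|w|\leq C(1+|u_n|^{p-1})|w|$. If $d(x)\geq4s$, then $x$ is not bad, so Lemmas~\ref{std} and \ref{basic} give $|w(x)|\lesssim Ms^{2-N}$. Consequently
\[
\int_{D\cap\{d\geq4s\}}|w|^{p+1}\lesssim(Ms^{2-N})^{p-1}A=(A^{1/2}/s)^4\to0.
\]
Now let $8s\leq d(x)\leq\delta$, with $\delta$ small and fixed. The ball $B_{d(x)/2}(x)$ lies in $\{d\geq4s\}$, so $\int|u_n|^{p+1}\leq\delta_0$ on it. The same two lemmas, used at the scale $d(x)/4$, give the bound on $w$. The bound on $\nabla w$ follows from interior and boundary gradient estimates. For $d(x)\geq\delta$ we use the last claim of Lemma~\ref{basic}.
\end{proof}

We call $x_1,\dots,x_L$ the \emph{centers} at scale $s$.

\section{The relative Pohozaev identity}
For a vector field $X\in C^1(\overline D)$ and a function $\sigma\in C^2(\overline D)$, put
\[
\mathcal Lz=X\cdot\nabla z+\frac{N-2}2\sigma z,\qquad\cK=\frac12\big(\nabla X+\nabla X^T\big)-\sigma\,\mathrm{Id}.
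\]

\begin{proposition}
We have
\begin{equation}\label{poh}
\lambda_n\int_D\sigma w^2+\int_D\cN\,\mathcal Lr=\frac12\int_{\partial D}|\partial_\nu w|^2X\cdot\nu+\cR,
\end{equation}
where
\begin{equation}\label{R}
|\cR|\lesssim\int_D|\cK|\big(|\nabla w|^2+w^2+|w|^{p+1}\big)+\int_D|\Delta\sigma|\,w^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $g=f(r+w)-f(r)$ and $G=F(r+w)-F(r)-f(r)w$. We multiply $-\Delta w=\lambda_nw+g$ by $\mathcal Lw$. Since $\operatorname{div}X=N\sigma+\operatorname{tr}\cK$, integration by parts gives
\begin{align*}
\int_D(-\Delta w)\mathcal Lw&=\int_D\Big(\cK(\nabla w,\nabla w)-\frac{\operatorname{tr}\cK}2|\nabla w|^2-\frac{N-2}4\Delta\sigma\,w^2\Big)-\frac12\int_{\partial D}|\partial_\nu w|^2X\cdot\nu,\\
\int_Dw\,\mathcal Lw&=-\int_D\Big(\sigma+\frac{\operatorname{tr}\cK}2\Big)w^2.
\end{align*}
Next, $\nabla G=g\nabla w+\cN\nabla r$. The relations $NF(t)=\frac{N-2}2tf(t)$ and $tf'(t)=pf(t)$ give $NG=\frac{N-2}2(wg+r\cN)$. Therefore
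\[
g\,\mathcal Lw=\operatorname{div}(GX)-G\operatorname{tr}\cK-\cN\,\mathcal Lr.
\]
Finally, $G=0$ on $\partial D$ and $|G|\lesssim w^2+|w|^{p+1}$.
\end{proof}

A \emph{conformal pair centered at $y$} is a pair of the form
\begin{equation}\label{conf}
X=b+\Theta z+\alpha z+2(\beta\cdot z)z-|z|^2\beta,\qquad\sigma=\alpha+2\beta\cdot z,\qquad z=x-y,
\end{equation}
where $b,\beta\in\bbr^N$, $\alpha\in\bbr$ and $\Theta$ is antisymmetric. For such a pair $\cK=0$ and $\Delta\sigma=0$, so $\cR=0$. At the point $y$,
\begin{equation}\label{jet}
\mathcal Lh=b\cdot\nabla h+\frac{N-2}2\alpha h,\qquad\nabla\mathcal Lh=\nabla^2h\,b+\Theta^T\nabla h+\frac N2\alpha\nabla h+(N-2)h\beta.
\end{equation}
We shall often use the translations $(b,0)$ and the dilations $(x-y,1)$.

\section{Proof of the classification theorems}\label{proofs}
The first assertions of Theorem~\ref{T1} follow from Proposition~\ref{eig} and Theorem~\ref{T3}. We treat the remaining ones dimension by dimension.

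\subsection{The case $N=4$}\label{s4}
Theorem~\ref{T2} is trivial at the zeros of $v$. So we assume $v(\xi)\neq0$, and then $\xi\in\Omega$. Here $A=M^2$ and $M=o(\tau_n)$. Put
\[
\ell=(M/\tau_n)^{1/2},\qquad s=(M\ell)^{1/2}.
\]
Then $\ell\to0$, $M=o(s)$ and $s=o(\ell)$. We take the centers at scale $s$.

The first lemma says that no single scale beyond $\ell$ carries a fixed fraction of $A$.

\begin{lemma}\label{single}
$(i)$ We have $w/M\to0$ in $C^1_{loc}(\overline D\setminus\{\xi\})$. In particular $w^2/A\rightharpoonup\delta_\xi$.

$(ii)$ Let $y=y_n$ be a center, let $\ell\leq R=R_n\to0$, and fix $K>1$. Then
\[
\int_{B_{KR}(y)}|w|=o(MR^2),\qquad\int_{B_{KR}(y)\cap\{d\geq R/K\}}\big(w^2+R^2|\nabla w|^2\big)=o(A).
\]
\end{lemma}
\begin{proof}
$(i)$ By Lemma~\ref{basic}, $w/M$ converges in $C^1_{loc}(\overline D\setminus\{\xi\})$. The limit lies in $L^2(D)$, vanishes on $\partial D$, and is annihilated by $-\Delta-\lb-f'(u_0)$ away from $\xi$. It is zero by Lemma~\ref{std}$(iii)$ and coercivity.

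$(ii)$ The functions $\widetilde w(z)=R^2w(y+Rz)/M$ have $L^2$ norm one. We may assume that each rescaled center converges or tends to infinity. Away from the finitely many limit points, Lemma~\ref{decay} shows that $\widetilde w$ is locally bounded and that $|\Delta\widetilde w|\lesssim(R^2+M^2/R^2)|\widetilde w|$. So $\widetilde w$ converges there in $C^1_{loc}$ to a harmonic function in $L^2(\bbr^4)$. By Lemma~\ref{std}$(iii)$ this function is harmonic in $\bbr^4$, hence zero. This proves the second estimate. The $L^2$ bound makes $\widetilde w$ equi-integrable, which gives the first.
\end{proof}

\begin{proposition}\label{charge}
If $\phi_n\to\phi$ in $C^2(\overline D)$, then
\[
\tau_n\int_D\cN\phi_n=-\lb\,\frac{\phi(\xi)}{v(\xi)}\,A+o(A).
\]
\end{proposition}
\begin{proof}
\emph{Step 1. Construction of $(X,\sigma)$.} Let $y_1,\dots,y_J$ be a maximal $\ell$-separated set of centers, and let $d_*$ be the distance to this set. Then $d\leq d_*\leq d+\ell$. For $j\geq2$ let $R_j=\min_{i<j}|y_j-y_i|$, so that $\ell\leq R_j\to0$.

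Put $\chi_1=1$. For $j\geq2$ choose a cutoff $\chi_j$, equal to $1$ in $B_{R_j/4}(y_j)$ and supported in $B_{R_j/2}(y_j)$, with $|\nabla^i\chi_j|\lesssim R_j^{-i}$. There are only $L$ centers. By the pigeonhole principle we can therefore arrange that $\nabla\chi_j$ is supported in an annulus $\mathcal A_j$ on which $d\gtrsim R_j$.

We choose inductively conformal pairs $(Y_j,\sigma_j)$ centered at $y_j$, with $b=0$, $\Theta=0$ and coefficients $\alpha_j,\beta_j$. Writing $\mathcal L_j$ for their operators, we require that
\[
g_j=\phi_n-\sum_{i\leq j}\chi_i\mathcal L_ih_n
\]
be bounded in $C^2(\overline D)$ and vanish, together with its gradient, at $y_1,\dots,y_j$.

Since $|h_n(y_j)|\gtrsim1$, by \eqref{jet} there is a unique choice of $(\alpha_j,\beta_j)$ that gives the vanishing at $y_j$. The earlier points lie outside the support of $\chi_j$, so they are not affected. For $j=1$ the coefficients are bounded and $\alpha_1\to\phi(\xi)/v(\xi)$. For $j\geq2$, Taylor's formula at the nearest earlier point gives $g_{j-1}(y_j)=O(R_j^2)$ and $\nabla g_{j-1}(y_j)=O(R_j)$. Hence $\alpha_j=O(R_j^2)$ and $\beta_j=O(R_j)$. In $B_{R_j}(y_j)$ it follows that
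\begin{equation}\label{Yj}
|\nabla^iY_j|\lesssim R_j^{3-i},\qquad|\nabla^i\sigma_j|\lesssim R_j^{2-i}\qquad(i=0,1,2).
\end{equation}
So $\chi_j\mathcal L_jh_n$ is bounded in $C^2$, and the induction continues.

Let $X=\sum_j\chi_jY_j$, $\sigma=\sum_j\chi_j\sigma_j$ and $g=g_J$. Then $\mathcal Lr=\tau_n(\phi_n-g)$. By \eqref{Yj},
\[
|\cK|\lesssim\sum_{j\geq2}R_j^2\mathbf 1_{\mathcal A_j},\qquad|\Delta\sigma|\lesssim\sum_{j\geq2}\mathbf 1_{\mathcal A_j}.
\]

\emph{Step 2. The identity.} On $\mathcal A_j$ we have $R_j^2w^2\lesssim M^2/R_j^2\to0$. So \eqref{R} and Lemma~\ref{single}$(ii)$ give $\cR=o(A)$. By Lemma~\ref{single}$(i)$, the boundary term in \eqref{poh} is $o(A)$ and $\int\sigma w^2=(\alpha_1+o(1))A$. It remains to prove that $\tau_n\int\cN g=o(A)$.

\emph{Step 3. The remainder.} We have $|\nabla^ig|\lesssim d_*^{2-i}$ for $i=0,1,2$. Let $\eta$ be a cutoff equal to $1$ on $\{d_*\leq2\ell\}$ and supported in $\{d_*\leq3\ell\}$, with $|\nabla^i\eta|\lesssim\ell^{-i}$. Then $g\eta$ is bounded in $C^2$. Testing \eqref{w} with $g\eta$ and using Lemma~\ref{single}$(ii)$, we get
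\[
\Big|\int_D\cN g\eta\Big|\lesssim\int_{\{d_*\leq3\ell\}}|w|=o(M\ell^2)=o(A/\tau_n).
\]
On $\{d_*\geq2\ell\}$ we have $d\geq\ell$. Hence $|w|\lesssim M/\ell^2=\tau_n$ and $|\cN|\lesssim\tau_nw^2$ there. By Lemma~\ref{single}$(i)$,
\[
\Big|\int_D\cN g(1-\eta)\Big|\lesssim\tau_n\int_Dd_*^2w^2=o(A).
\]
Since $\tau_n\lesssim1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} for $N=4$]
For translations, \eqref{poh} and Lemma~\ref{single}$(i)$ give $\tau_n\int\cN\,\partial_ih_n=o(A)$. By \eqref{h}, Proposition~\ref{charge} applies with $\phi_n=\partial_ih_n$. It gives $\partial_iv(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}$(a)$]
Testing \eqref{BN} with $\phi\in\Xi_\kappa$ gives, in any dimension,
\begin{equation}\label{kernel}
(\lambda_n-\Lambda_\kappa)\int_\Omega v_n\phi+\frac1{\tau_n}\int_\Omega f(u_n)\phi=0.
\end{equation}
Take disjoint domains $D_j$ around the points $\xi_j$, with corresponding quantities $A_j$. In $D_j$ we have $f(u_n)=f(r)+f'(r)w+\cN$ and $\int|f'(r)w|=o(\tau_n^3)$. So Proposition~\ref{charge} gives
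\[
\frac1{\tau_n}\int_\Omega f(u_n)\phi=\tau_n^2\Big(\int_\Omega v^3\phi+o(1)\Big)-\lb\sum_{j=1}^k\frac{A_j}{\tau_n^2}\Big(\frac{\phi(\xi_j)}{v(\xi_j)}+o(1)\Big).
\]
Divide \eqref{kernel} by $\varrho_n=\tau_n^2+\sum_jA_j/\tau_n^2$. The choice $\phi=v$ shows that $(\lambda_n-\Lambda_\kappa)/\varrho_n$ is bounded. In the limit we find $c\in\bbr$ and $a_0,\dots,a_k\geq0$ with sum one such that
\[
\lb\sum_{j=1}^ka_j\frac{\phi(\xi_j)}{v(\xi_j)}-a_0\int_\Omega v^3\phi=c\int_\Omega v\phi\qquad\text{for all }\phi\in\Xi_\kappa.
\]
This is the assertion, with $\omega_0=a_0/4$ and $\omega_j=\lb a_j/(2v(\xi_j)^2)$.
\end{proof}

\subsection{The case $N=5$}
Now $A=M^{4/3}$, so $M^2=o(A)$. By Lemma~\ref{basic}, $w^2/A\rightharpoonup\delta_\xi$. For the same reason, any part of $\partial D$ at a positive distance from $\xi$ contributes $O(M^2)$ to \eqref{poh}.

\begin{proof}[Proof of Theorem~\ref{T1}$(b)$]
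Use \eqref{poh} with the dilation $X=x-\xi$ if $\xi\in\Omega$, and with $X=x-\xi-\nu(\xi)$ if $\xi\in\partial\Omega$. In the second case $X\cdot\nu<0$ on $\partial\Omega$ near $\xi$. In both cases we get $A\lesssim\tau_nM+M^2$. Hence
\[
A\lesssim\tau_n^4,\qquad M\lesssim\tau_n^3.
\]
Thus $\int_D|w/\tau_n|^{7/3}\lesssim\tau_n^{2/3}\to0$. This holds at every blow-up point, so $v_n\to v$ in $L^{7/3}(\Omega)$. Now \eqref{kernel} reads
\[
(\Lambda_\kappa-\lambda_n)\int_\Omega v_n\phi=\tau_n^{4/3}\Big(\int_\Omega f(v)\phi+o(1)\Big).
\]
Taking $\phi=v$, we see that $(\Lambda_\kappa-\lambda_n)\tau_n^{-4/3}\to c:=\int|v|^{10/3}>0$. So $\lambda_n<\Lambda_\kappa$, and $(\Lambda_\kappa-\lambda_n)^{-3/4}u_n\to E=c^{-3/4}v$. Moreover $\int E\phi=\int f(E)\phi$ for all $\phi\in\Xi_\kappa$, that is, $\cF'(E)=0$.

Finally, $1\lesssim\int_D|w|^{10/3}\leq\|w\|_{L^\infty}^{4/3}A$. Hence $\|w\|_{L^\infty}\gtrsim\tau_n^{-3}\gtrsim(\Lambda_\kappa-\lambda_n)^{-9/4}$. This is the last claim, because $r$ is bounded and $w$ is bounded away from $\xi$.
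\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} for $N=5$]
Suppose that the conclusion fails. Then $\nabla v(\xi)\neq0$, and one of the following holds:
\begin{enumerate}
\item[$(1)$] $v(\xi)\neq0$;
\item[$(2)$] $v(\xi)=0$, and $\nabla^2v(\xi)(b_0,\nabla v(\xi))\neq0$ for some $b_0\perp\nabla v(\xi)$.
\end{enumerate}

\emph{Step 1. Adapted conformal pairs.} For a function $h$ and a point $y$, consider the linear map
\[
T_{h,y}:(b,\Theta,\alpha,\beta)\mapsto\big(\alpha,\ \mathcal Lh(y),\ \nabla\mathcal Lh(y)\big)
\]
given by \eqref{jet}. We claim that $T_{v,\xi}$ is onto. In both cases $\alpha$ is free, and $b$ can be chosen to prescribe $\mathcal Lv(\xi)$. In case $(1)$, $\beta$ then prescribes the gradient. In case $(2)$, adding a multiple of $b_0$ to $b$ prescribes the component of the gradient along $\nabla v(\xi)$. The term $\Theta^T\nabla v(\xi)$ prescribes the other components.

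If $\xi\in\partial\Omega$, extend $h_n$ across $\partial D$ so that it still converges in $C^4$. For large $n$ and for $y$ in a fixed ball $B_{2\delta}(\xi)$, the map $T=T_{h_n,y}$ is uniformly onto. Let $(X_y,\sigma_y)$ be the conformal pair centered at $y$ with coefficients $T^*(TT^*)^{-1}(1,0,0)$, and let $\mathcal L_y$ be its operator. The coefficients are bounded in $C^2$ as functions of $y$, and
\begin{equation}\label{adapt}
\sigma_y(y)=1,\qquad|\mathcal L_yh_n(x)|\lesssim|x-y|^2.
\end{equation}

\emph{Step 2. Gluing.} Take $s=M^{1/5}$ in Lemma~\ref{decay}. This is allowed because $A^{1/2}=M^{2/3}$. For $i=1,\dots,5$, choose a smooth function $\vartheta_i:\bbr\to[0,1]$ with $|\vartheta_i'|\lesssim1/s$. We require that it equal $1$ within distance $8s$ of the $i$-th coordinates of the centers, and vanish at distance more than $16s$ from them. Writing $x^i$ for coordinates, define
\[
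\pi^i(x)=x^i-\int_{\xi^i}^{x^i}\vartheta_i(t)\,dt.
\]
The map $\pi$ is constant on each ball $B_{8s}(x_j)$. It satisfies $|\pi(x)-x|\lesssim s$, $|\nabla\pi|\lesssim1$ and $|\nabla^2\pi|\lesssim1/s$.

Let $\eta$ be a fixed cutoff, equal to $1$ near $\xi$ and supported in $B_\delta(\xi)$. Put
\[
X(x)=\eta(x)X_{\pi(x)}(x),\qquad\sigma(x)=\eta(x)\sigma_{\pi(x)}(x).
\]
This pair is conformal in each $B_{8s}(x_j)$. Elsewhere $|\cK|\lesssim1$ and $|\Delta\sigma|\lesssim1/s$. By \eqref{adapt},
\begin{equation}\label{small}
\sigma=\eta\,(1+O(s)),\qquad|\mathcal Lr|\lesssim\tau_ns^2\quad\text{in }\overline D.
\end{equation}

\emph{Step 3. The estimates.} By \eqref{small}, $\int\sigma w^2=(1+o(1))A$ and $|\int\cN\mathcal Lr|\lesssim Ms^2$. On $\{d\geq8s\}$ we have $|w|\lesssim Ms^{-3}\leq1$. So \eqref{R} and Lemma~\ref{decay} give
\[
|\cR|\lesssim M^2\int_{D\cap\{d\geq8s\}}\big(d^{-8}+s^{-1}d^{-6}\big)\lesssim M^2s^{-3}.
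\]
If $\xi\in\Omega$ and $\delta$ is small, there is no boundary term. Let $\xi\in\partial\Omega$. On $\partial D\cap B_\delta(\xi)\subset\partial\Omega$ we have $r=0$, so $\mathcal Lr=(X\cdot\nu)\partial_\nu r$. There $|\partial_\nu r|\gtrsim\tau_n$, because $\nabla v(\xi)\neq0$. Hence $|X\cdot\nu|\lesssim s^2$ on $\partial D$, by \eqref{small}. On the other hand, \eqref{poh} for the translation $\nu(\xi)$ gives $\int_{\partial D}|\partial_\nu w|^2\lesssim M$. So the boundary term is $O(Ms^2)$.

Altogether, \eqref{poh} yields
\[
M^{4/3}=A\lesssim Ms^2+M^2s^{-3}=2M^{7/5}.
\]
This is impossible, since $M\to0$ and $7/5>4/3$.
\end{proof}

\subsection{The case $N=6$}
\begin{proof}[Proof of Theorem~\ref{T3}]
Here $M=A$. Since $f'(t)=2|t|$ has Lipschitz constant $2$, we have $|\cN|\leq w^2$. Away from $\xi$, Lemma~\ref{basic} gives $w^2+|\nabla w|^2\lesssim A^2$. Therefore
\[
w^2/A\rightharpoonup\delta_\xi,\qquad\cN/A\rightharpoonup\theta\delta_\xi\quad\text{for some }\theta\in[-1,1].
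\]
We divide \eqref{poh} by $A$ and let $n\to\infty$.

Suppose that $\xi\in\partial\Omega$. For $t>0$, the dilation $X=x-\xi-t\nu(\xi)$ satisfies $X\cdot\nu<0$ on $\partial\Omega$ near $\xi$. Since $u_0(\xi)=0$, we obtain $\lb\leq t|\nabla u_0(\xi)|$. This is false for small $t$.

So $\xi\in\Omega$. The dilation $x-\xi$ and the translations give
\[
\lb+2\theta u_0(\xi)=0,\qquad\theta\nabla u_0(\xi)=0.
\]
Hence $\theta\neq0$, $\nabla u_0(\xi)=0$ and $|u_0(\xi)|=\lb/(2|\theta|)\geq\lb/2$.
\end{proof}

\subsection{Bubbles of one sign}
\begin{proof}[Proof of Proposition~\ref{P1}]
Here $w$ is bounded from above in $D$. Fix a large $K$. On $\{|w|\leq K\}$ we have $|\cN|+w^2\leq C_K\min(|w|,w^2)$. By Lemma~\ref{basic}, the integral of the right side is at most $C_K(\delta^2q+C_\delta q^2)$ for every $\delta>0$. So it is $o(q)$. On the remaining set $\{w<-K\}$ we have $\cN=-(1+O(1/K))|w|^p$.

Letting $n\to\infty$ and then $K\to\infty$, we find $\cN/q\rightharpoonup-\delta_\xi$. We also find $A/q\to0$ if $p>2$, and $A/q\to1$ if $p=2$. The boundary term in \eqref{poh} is $O(q^2)$. After division by $q$, the translations give $\nabla u_0(\xi)=0$. The dilation $x-\xi$ gives $\frac{N-2}2u_0(\xi)=\lb\lim A/q$.
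\end{proof}

\section{Clusters of bubbles: proof of Theorem~\ref{T4}}
Let $N=5$, $\lambda=\Lambda_\kappa-\ve$ and $I(u)=\int_\Omega\big(\frac12|\nabla u|^2-\frac\lambda2u^2-F(u)\big)$. Let $\mathcal M$ be the set of maximizers of $\cF$. It is compact, symmetric and does not contain $0$. Put
\[
t_*=\max_{E\in\mathcal M}\max_{\overline\Omega}E>0,\qquad c_1=\int_{\bbr^5}U_{1,0}^p,\qquad c_2=\frac{\Lambda_\kappa}2\int_{\bbr^5}U_{1,0}^2.
\]
Let $m_*>0$ be the unique maximum point of $m\mapsto c_1t_*m^{3/2}-c_2m^2$.

We use the compact set $\mathcal P_\ve$ of parameters $(E,m_j,\xi_j)$ such that $E\in\Xi_\kappa$ and
\[
\|E\|_{L^2}\leq R,\quad m_j\in[m_*/2,2m_*],\quad\operatorname{dist}(\xi_j,\partial\Omega)\geq\delta,\quad|\xi_i-\xi_j|\geq\ve^{1/2}\ \ (i\neq j).
\]
Here $R$ and $\delta$ are fixed so that $\|E\|_{L^2}<R$ on $\mathcal M$, and so that $E<t_*$ within distance $2\delta$ of $\partial\Omega$ for $E\in\mathcal M$. Set
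\[
\tau=\ve^{3/4},\quad\mu=\ve^{3/2},\quad\mu_j=m_j\mu,\quad U_j=U_{\mu_j,\xi_j},\quad V=\sum_jW_{\mu_j,\xi_j},\quad Z=\tau E-V.
\]
By the maximum principle, $0\leq U_j-W_{\mu_j,\xi_j}\lesssim\mu^{3/2}$. All the estimates below are uniform on $\mathcal P_\ve$.

\subsection{The reduction}
We have
\[
|\Delta Z+\lambda Z+f(Z)|\lesssim\ve\tau+\tau^p+\sum_j\big(U_j+\tau U_j^{p-1}\big)+\sum_{i\neq j}U_i^{p-1}U_j.
\]
In $L^{10/7}(\Omega)$, the functions $U_j$ and $U_j^{p-1}$ have norm $O(\mu^{3/2})$, and $U_i^{p-1}U_j$ has norm $O(\mu^3|\xi_i-\xi_j|^{-3})=O(\ve^3)$. Hence $\|I'(Z)\|\lesssim\ve^{7/4}$.

Let $\mathcal T$ be spanned by an orthonormal basis of $\Xi_\kappa$ and by the functions $\mu_j\partial_{\mu_j}W_{\mu_j,\xi_j}$ and $\mu_j\partial_{\xi_j^i}W_{\mu_j,\xi_j}$. These generators have norms bounded above and below, and they are asymptotically orthogonal. The operator $I''(Z)$ maps each of them to $o(1)$.

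We claim that $I''(Z)$, restricted and projected to $\mathcal T^\perp$, is uniformly invertible. It is a compact perturbation of the identity. So if the claim fails, there are unit vectors $\psi\in\mathcal T^\perp$, along a sequence $\ve\to0$, whose projected images tend to zero. By symmetry, $I''(Z)\psi\to0$. The weak limit of $\psi$ belongs to $\Xi_\kappa$ and is orthogonal to it, so it is zero. The weak limit of $\mu_j^{3/2}\psi(\xi_j+\mu_j\cdot)$ solves the linearized equation at $U_{1,0}$. It is orthogonal to the derivatives of $U_{1,0}$ in the parameters, which span the kernel \cite{BE}, so it is zero too. Hence $\int(\lambda+f'(Z))\psi^2\to0$, and then $\|\psi\|\to0$. This contradiction proves the claim.

The map $I''$ is Lipschitz on bounded sets. The contraction principle therefore gives $\psi\in\mathcal T^\perp$, of class $C^1$ in the parameters, with
\[
\nabla I(Z+\psi)\in\mathcal T,\qquad\|\psi\|\lesssim\ve^{7/4},\qquad J:=I(Z+\psi)=I(Z)+O(\ve^{7/2}).
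\]
Let $\partial$ be one of the derivatives $\tau^{-1}\partial_E$, $\mu_j\partial_{\mu_j}$, $\mu_j\partial_{\xi_j^i}$. Up to sign, $\partial Z$ runs through the generators of $\mathcal T$. For each generator $e$ we have $\langle\partial\psi,e\rangle=-\langle\psi,\partial e\rangle=o(1)$. So the projections of the vectors $\partial(Z+\psi)$ span $\mathcal T$. At an interior critical point of $J$, it follows that $\nabla I(Z+\psi)=0$.

\subsection{The reduced problem}
We have $I(\tau E)=\ve^{5/2}\cF(E)$. The mixed term in the quadratic part of $I(Z)$ is $-\ve\tau\int EV=O(\ve^4)$. Next,
\[
|F(Z)-F(\tau E)-F(V)+\tau Ef(V)|\lesssim\tau^2V^{p-1}+\tau^pV,
\]
and the right side has integral $O(\tau^2\mu^2+\tau^p\mu^{3/2})=O(\ve^4)$. Since $\int U_i^{p-1}U_j\lesssim\mu^{7/2}|\xi_i-\xi_j|^{-2}=o(\mu^{3/2})$ for $i\neq j$, we also have
\[
\int_\Omega Ef(V)=c_1\sum_j\mu_j^{3/2}E(\xi_j)+o(\mu^{3/2}).
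\]
Finally, the classical expansion for a sum of bubbles \cite{B,R} reads
\[
I(V)=\frac k5\int_{\bbr^5}U_{1,0}^{p+1}-c_2\sum_j\mu_j^2-c_3\sum_{i<j}\frac{(\mu_i\mu_j)^{3/2}}{|\xi_i-\xi_j|^3}+o(\ve^3),\qquad c_3=15^{3/4}c_1.
\]
Here the boundary corrections are $O(\mu^3)$. For $i\neq j$ the other errors are $\int U_iU_j=O(\ve^4)$ and $\int(U_iU_j)^{5/3}=O(\ve^5|\log\ve|)$. Up to an additive constant, we conclude that
\[
J=\ve^{5/2}\cF(E)+\ve^3\Big[\sum_j\big(c_1E(\xi_j)m_j^{3/2}-c_2m_j^2\big)-c_3\sum_{i<j}\frac{(m_im_j)^{3/2}\ve^{3/2}}{|\xi_i-\xi_j|^3}+o(1)\Big].
\]

Let $\Gamma=k(c_1t_*m_*^{3/2}-c_2m_*^2)$. Choose $E\in\mathcal M$ that attains the value $t_*$, and take $m_j=m_*$. Place the $\xi_j$ within distance $O(\ve^{1/4})$ of a maximum point of $E$, at mutual distances at least $\ve^{1/4}$. This shows that
\[
\max_{\mathcal P_\ve}J\geq\ve^{5/2}\max\cF+\ve^3(\Gamma+o(1)).
\]
The bracket is bounded on $\mathcal P_\ve$. So at a maximum point of $J$ we have $\operatorname{dist}(E,\mathcal M)\to0$, and the bracket is at least $\Gamma+o(1)$. Since then $E\leq t_*+o(1)$ in $\Omega$, this forces
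\[
E(\xi_j)\to t_*,\qquad m_j\to m_*,\qquad\frac{\ve^{1/2}}{|\xi_i-\xi_j|}\to0.
\]
Thus the maximum point lies in the interior of $\mathcal P_\ve$, and $Z+\psi$ is the required solution. \qed

\begin{thebibliography}{99}
\bibitem{AGGPV} A. L. Amadori, F. Gladiali, M. Grossi, A. Pistoia, G. Vaira, A complete scenario on nodal radial solutions to the Brezis Nirenberg problem in low dimensions, \emph{Nonlinearity} 34 (2021), 8055--8093.
\bibitem{ABP} F. V. Atkinson, H. Brezis, L. A. Peletier, Nodal solutions of elliptic equations with critical Sobolev exponents, \emph{J. Differential Equations} 85 (1990), 151--170.
\bibitem{B} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Research Notes in Mathematics 182, 1989.
\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.
\bibitem{BoE} J.-P. Bourguignon, J.-P. Ezin, Scalar curvature functions in a conformal class of metrics and conformal transformations, \emph{Trans. Amer. Math. Soc.} 301 (1987), 723--736.
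\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.
\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.
\bibitem{CP} H. Cheikh-Ali, B. Premoselli, Compactness results for sign-changing solutions of critical nonlinear elliptic equations of low energy, arXiv:2412.00817.
\bibitem{dPMPP} M. del Pino, M. Musso, F. Pacard, A. Pistoia, Large energy entire solutions for the Yamabe equation, \emph{J. Differential Equations} 251 (2011), 2568--2597.
\bibitem{DS} G. Devillanova, S. Solimini, Concentration estimates and multiple solutions to elliptic problems at critical growth, \emph{Adv. Differential Equations} 7 (2002), 1257--1280.
\bibitem{D} W. Ding, On a conformally invariant elliptic equation on $\bbr^n$, \emph{Comm. Math. Phys.} 107 (1986), 331--335.
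\bibitem{Dr} O. Druet, From one bubble to several bubbles: the low-dimensional case, \emph{J. Differential Geom.} 63 (2003), 399--473.
\bibitem{DHR} O. Druet, E. Hebey, F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton University Press, 2004.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{H} Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 159--174.
\bibitem{HLWW} R. He, X. Liu, J. Wei, Y. Wu, A refined blow-up analysis of the Brezis-Nirenberg equation and its application: the one-bubble case for $N\geq4$, arXiv:2607.11132.
\bibitem{IV} A. Iacopetti, G. Vaira, Sign-changing blowing-up solutions for the Brezis-Nirenberg problem in dimensions four and five, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18 (2018), 1--38.
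\bibitem{KW} X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schr\"odinger equations, \emph{Adv. Differential Equations} 5 (2000), 899--928.
\bibitem{LVWW} F. Li, G. Vaira, J. Wei, Y. Wu, Construction of bubbling solutions of the Brezis-Nirenberg problem in general bounded domains (I): the dimensions 4 and 5, \emph{J. London Math. Soc.} 112 (2025); arXiv:2503.09250.
\bibitem{MP} M. Musso, A. Pistoia, Multispike solutions for a nonlinear elliptic problem involving the critical Sobolev exponent, \emph{Indiana Univ. Math. J.} 51 (2002), 541--579.
\bibitem{PV} A. Pistoia, G. Vaira, Nodal solutions of the Brezis-Nirenberg problem in dimension 6, \emph{Anal. Theory Appl.} 38 (2022), 1--25.
\bibitem{PrV1} B. Premoselli, J. V\'etois, Compactness of sign-changing solutions to scalar curvature-type equations with bounded negative part, \emph{J. Differential Equations} 266 (2019), 7416--7458.
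\bibitem{PrV2} B. Premoselli, J. V\'etois, Stability and instability results for sign-changing solutions to second-order critical elliptic equations, \emph{J. Math. Pures Appl.} 167 (2022), 257--293.
\bibitem{R} O. Rey, The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent, \emph{J. Funct. Anal.} 89 (1990), 1--52.
\bibitem{S} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, \emph{Math. Z.} 187 (1984), 511--517.
\end{thebibliography}

\end{document}
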